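# Cohen–Macaulay mixed symbolic powers and valuated matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I$ be an intersection of arbitrary powers of pairwise incomparable monomial primes. We prove that if one symbolic power $I^{(m)}$ with $m\ge3$ satisfies Serre's condition $(S_2)$, then all symbolic powers are Cohen–Macaulay and have vertex decomposable polarizations. We determine exactly which exponents have this property, and we compute all multigraded Betti numbers of these ideals. The squarefree case is the matroid theorem of Minh–Trung, Varbaro, Terai–Trung and Lyle–Mantero.

## 1. Introduction

Let $K$ be a field, $E$ a finite set, $R=K[x_i:i\in E]$, and $\mathfrak p_B=(x_i:i\in B)$ for $B\subseteq E$. A *weight* is a function $w:2^E\to\mathbb N$ whose support $\mathcal B$ is a nonempty antichain of nonempty sets. It defines the *mixed symbolic power*
$$I_w=\bigcap_{B\in\mathcal B}\mathfrak p_B^{\,w(B)}.$$
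The symbolic powers of $I_w$ are $I_w^{(m)}=I_{mw}$, with $I_w^{(0)}=R$. Squarefree ideals are the case $w=1$ on $\mathcal B$.

### Known results

Let $I$ be squarefree. Minh–Trung [MT2] and Varbaro [Va] proved that all $R/I^{(m)}$ are Cohen–Macaulay if and only if $\mathcal B$ is the set of bases of a matroid. Each of the following conditions is also equivalent to this.

- $R/I^{(m)}$ is $(S_2)$ for some $m\ge3$, or is quasi-Buchsbaum for some $m\geq 3$ when $\dim R/I\ge3$ (Terai–Trung [TT]).
- The polarizations of all $I^{(m)}$ are vertex decomposable (Lyle–Mantero [LM, Theorem 1.2]).
- For some $m\ge3$, the module $I^{(m-1)}/I^{(m)}$ is $(S_2)$, or some $I^{(r)}/I^{(m)}$ with $1\le r<m$ is Cohen–Macaulay (Hà–Minh [HM1, HM2]).

Much less is known for unequal exponents, and the difficulty of this case is discussed in [LM, §3.3]. Francisco [Fr] classified the Cohen–Macaulay ideals $I_w$ of height two in four variables. Lyle and Mantero showed that $(S_2)$ forces $\mathcal B$ to be a matroid when $\max_{\mathcal B}w\le2\min_{\mathcal B}w-3$. Mantero and Nguyen [MN1] proved that $J^{(m)}:u$ is Cohen–Macaulay when $J$ is the ideal of a matroid and $u$ is a squarefree monomial.

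### New results

We extend all the equivalences above to arbitrary weights, with the same threshold $m\ge3$.

Write $B+j$ and $B-j$ for adding and removing an element. Sets $B,B'$ are *at distance $k$* if $|B\setminus B'|=|B'\setminus B|=k$, and *adjacent* if $k=1$. A family of sets is *connected* if it is empty or its adjacency graph is connected. All members of a connected family have the same size.

For $a\in\mathbb R_{\ge0}^E$ put $a(B)=\sum_{i\in B}a_i$ and
$$\mathcal B_a=\{B:w(B)>a(B)\},\qquad g(a)=\max_{B\in\mathcal B}\,\bigl(w(B)-a(B)\bigr).$$
Let $M_a$ be the set of $B\in\mathcal B$ attaining this maximum. For integral $a$, we have $x^a\in I_w$ if and only if $g(a)\le0$.

**Definition.** The weight $w$ is *matroidal* if all members of $\mathcal B$ have the same size and $M_a$ is the set of bases of a matroid whenever $a\ge0$ and $g(a)>0$.

This relaxes the characterization of valuated matroids by their maximizers [Mu, Chapter 6], in which $a$ ranges over all of $\mathbb R^E$.

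Put $\bar w(S)=\max_{C\subseteq S}w(C)$. Let $B=Z+i+j$ and $B'=Z+k+l$ be members of $\mathcal B$ at distance two. Call this pair *good* if at least one of the following holds:
$$w(B)+w(B')\le\max\{w(Z+i+k)+w(Z+j+l),\ w(Z+i+l)+w(Z+j+k)\},\tag{E1}$$
$$2w(B)+w(B')\le\bar w(B+k)+\bar w(B+l),\tag{E2}$$
$$w(B)+2w(B')\le\bar w(B'+i)+\bar w(B'+j).\tag{E3}$$

A module $N$ is $(S_2)$ if $\operatorname{depth}N_{\mathfrak q}\ge\min\{2,\dim N_{\mathfrak q}\}$ for all primes $\mathfrak q$ in its support.

**Theorem A.** *For any weight $w$ and $I=I_w$, the following are equivalent.*

1. *$R/I^{(m)}$ is Cohen–Macaulay for all $m\ge1$.*
2. *For all $m\ge1$, the simplicial complex of the polarization of $I^{(m)}$ is pure and vertex decomposable.*
3. *$R/I^{(m)}$ is $(S_2)$ for some $m\ge3$.*
4. *$I^{(r)}/I^{(m)}$ is $(S_2)$ for some $m\ge3$ and $0\le r<m$.*
5. *$\mathcal B$ is connected, and every pair in $\mathcal B$ at distance two is good.*
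6. *$\mathcal B_a$ is connected for all $a\in\mathbb R^E_{\ge0}$.*
7. *$w$ is matroidal.*

*If $\dim R/I\ge3$, these are also equivalent to:*

8. *$R/I^{(m)}$ is quasi-Buchsbaum for some $m\ge3$.*

Condition (5) is a finite test on the exponents, independent of $K$. The bound $3$ is sharp already for the Stanley–Reisner ideal of a pentagon [MT1]. Section 4 shows that every integer valuated matroid gives a Cohen–Macaulay ideal. It also shows that the support of a matroidal weight need not be a matroid.

Our second result determines the Betti numbers. It applies to every symbolic power, since $mw$ is matroidal whenever $w$ is. Write $\mathbf 1_S$ for the indicator vector of $S$.

**Theorem B.** *Let $w$ be matroidal. Let $0\ne b\in\mathbb N^E$ have support $S$, and put $a=b-\mathbf 1_S$. If $g(a)\le0$, then $\beta_{i,b}(I_w)=0$ for all $i$. Otherwise, let*
$$N=M_a/(E\setminus S),\qquad s=\operatorname{rk}N-g(a).$$
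*For $i\ge0$, we have $\beta_{i,b}(I_w)\ne0$ if and only if $N$ is loopless and $i=s$. In that case*
$$\beta_{s,b}(I_w)=\Bigl|\sum_{\operatorname{rk}F\le s}\mu(\emptyset,F)\Bigr|,$$
*where $F$ runs over flats of $N$ and $\mu$ is the Möbius function of the lattice of flats.*

As a consequence we prove Conjecture 6.2 of [LM] on level second symbolic powers. Mantero and Nguyen [MN2] have announced resolutions of symbolic powers of matroid ideals by mapping cones, so the constant-weight case of Theorem B may overlap with that work.

For arbitrary monomial ideals there is no uniform threshold (Example 9). An asymptotic statement does hold after taking integral closures.

**Theorem C.** *Let $\mathcal B$ be a nonempty antichain of nonempty sets, and let $Q_B$ be a $\mathfrak p_B$-primary monomial ideal for each $B\in\mathcal B$. Put $J_m=\bigcap_B\overline{Q_B^m}$. If $R/J_m$ is $(S_2)$ for infinitely many $m$, then it is Cohen–Macaulay for all $m\ge1$.*

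## 2. From $(S_2)$ to the inequalities

The implications (1)⇒(3)⇒(4) are clear. This section proves (4)⇒(5).

A *separation* of a family is a partition into two nonempty parts with no adjacency between them. The first lemma is an instance of the degree-complex method of Takayama [Ta] and its relative version [HM1].

**Lemma 1.** *Let $J=\bigcap_{B\in\mathcal B}Q_B$, where $\mathcal B$ is an antichain and each $Q_B$ is a $\mathfrak p_B$-primary monomial ideal. Let $L\supseteq J$ be a monomial ideal, possibly $R$, such that $N=L/J$ is $(S_2)$. Then for every $x^a\in L$, the family $\mathcal A=\{B:x^a\notin Q_B\}$ is connected.*

*Proof.* Suppose $\mathcal A_1,\mathcal A_2$ is a separation. Choose a minimal set $S\subseteq E$ containing some $B_1\in\mathcal A_1$ and some $B_2\in\mathcal A_2$. These two sets are incomparable and not adjacent, so $|S\setminus B_t|\ge2$ for some $t$. Both primes $\mathfrak p_{B_t}$ lie in the support of $N$. Thus $\dim N_{\mathfrak q}\ge2$, and hence $\operatorname{depth}N_{\mathfrak q}\ge2$, for every $\mathfrak q\supseteq\mathfrak p_S$. It follows that $H^1_{\mathfrak p_S}(N)=0$.

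Invert the variables outside $S$, and consider degree $a$ of the Čech complex on $(x_i)_{i\in S}$. The term indexed by $T\subseteq S$ is $Kx^a$ if $S\setminus T$ contains a member of $\mathcal A$, and is zero otherwise.

Let $V_t$ be the set of $i\in S$ such that $S-i$ contains a member of $\mathcal A_t$. The sets $V_1,V_2$ are nonempty, and they are disjoint by minimality of $S$. If the term indexed by $\{i,j\}$ is nonzero, then $i$ and $j$ lie in the same $V_t$. So the $1$-cochain equal to $x^a$ on $V_1$ and zero elsewhere is a cocycle. It is not a coboundary, because the coboundary of $x^a$ is nonzero on $V_2$. This is a contradiction. ∎

The next lemma is close to the calculations for tetrahedral curves in [Fr, GH]. Its divisibility statement is what we need in greater height.

**Lemma 2.** *Let $m\ge3$, $p,q\ge1$ and $w_{ij}\ge0$ be integers, where $i\in\{1,2\}$ and $j\in\{3,4\}$. Suppose that for all $i,j$,*
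$$\max\{w_{13}+w_{24},\,w_{14}+w_{23}\}<p+q,\qquad w_{i3}+w_{i4}<2p+q,\qquad w_{1j}+w_{2j}<p+2q.$$
*Then there is $a\in\mathbb N^4$ with*
$$a_1+a_2=mp-1,\qquad a_3+a_4=mq-1,\qquad a_i+a_j\ge mw_{ij}\ \text{ for all }i,j.$$
*It can be chosen so that $m$ divides neither of $a_1,a_2$, or so that $m$ divides neither of $a_3,a_4$.*

*Proof.* Put $P=mp-1$, $Q=mq-1$ and $v_{ij}=mw_{ij}$. Since $m\ge3$,
$$\max\{v_{13}+v_{24},\,v_{14}+v_{23}\}\le P+Q-1,\quad v_{i3}+v_{i4}\le2P+Q,\quad v_{1j}+v_{2j}\le P+2Q.\tag{2.1}$$
Given $a_1,a_2\in\mathbb N$ with sum $P$, suitable $a_3,a_4$ exist if
$$\max\{0,v_{13}-a_1,v_{23}-a_2\}+\max\{0,v_{14}-a_1,v_{24}-a_2\}\le Q.$$
By (2.1), this holds as soon as
$$a_i\ge\ell_i:=\max\bigl\{0,\ v_{i3}-Q,\ v_{i4}-Q,\ \lceil(v_{i3}+v_{i4}-Q)/2\rceil\bigr\}\qquad(i=1,2).$$
So we need $\ell_1+\ell_2\le P$. We check this using (2.1), according to which terms attain the two maxima.

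- Every term is at most $P$, which settles the cases where one term is $0$.
- For all $j,j'$ we have $(v_{1j}-Q)+(v_{2j'}-Q)\le P$.
- We have $2v_{1j}+v_{23}+v_{24}\le2P+3Q$, so $(v_{1j}-Q)+\lceil(v_{23}+v_{24}-Q)/2\rceil\le P$. The same holds with $1$ and $2$ exchanged.
- The sum of the two ceilings is at most $\frac12\bigl(2(P+Q-1)-2Q\bigr)+1=P$.

Thus a solution exists. Suppose it fails the divisibility requirement. By symmetry, assume $m\mid a_2$ and $m\mid a_4$. Then $a_1\equiv a_3\equiv-1\pmod m$. So $a_1\ge1$, and neither $a_1+a_3$ nor $a_1+a_4$ is divisible by $m$. Both inequalities involving $a_1$ are therefore strict. Replace $(a_1,a_2)$ by $(a_1-1,a_2+1)$, which is congruent to $(-2,1)$ modulo $m$. ∎

**Proof of (4)⇒(5).** For $a\in\mathbb N^E$ write $\sigma(C)=mw(C)-a(C)$. If $\sigma\le1$ on $\mathcal B$, then $a(C)\ge mw(C)-1\ge rw(C)$ on $\mathcal B$, so $x^a\in I^{(r)}$. Lemma 1 gives:
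$$\text{if }\sigma\le1\text{ on }\mathcal B,\text{ then }\{C:\sigma(C)>0\}\text{ is connected.}\tag{$*$}$$
We say that $a$ is *large outside $S$* if $a_j=m\max w$ for $j\notin S$. In that case $\sigma(C)\le0$ for all $C\not\subseteq S$.

*Step 1: $\mathcal B$ is connected.* Suppose $\mathcal A_1,\mathcal A_2$ is a separation, and choose a minimal $S$ containing a member of each part. Let $B_t$ have maximal weight among the members of $\mathcal A_t$ inside $S$. Pick $i_1\in B_1\setminus B_2$ and $i_2\in B_2\setminus B_1$. By minimality of $S$, every member of $\mathcal A_t$ inside $S$ contains $i_t$.

Set $a_{i_t}=mw(B_t)-1$, let $a$ vanish on the rest of $S$, and let it be large outside $S$. Then $\sigma\le1$ and $\sigma(B_1)=\sigma(B_2)=1$. This contradicts $(*)$.

In particular, all members of $\mathcal B$ have the same size $c$. Suppose some pair at distance two is not good, and choose one with maximal total weight. Write
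$$B=Z\cup\{1,2\},\quad B'=Z\cup\{3,4\},\quad S=B\cup B',\quad p=w(B),\quad q=w(B').$$
The failure of (E2) says
$$\bar w(B+3)+\bar w(B+4)<2p+q.\tag{2.2}$$

*Step 2: $\bar w(S)<p+q$.* Otherwise choose $G\subseteq S$ with $w(G)=\bar w(S)\ge p+q$. Each term on the left of (2.2) is at least $p$, so $G$ lies in neither $B+3$ nor $B+4$. Hence $G\setminus B=\{3,4\}$. Since $w(G)>q$, the pair $(B,G)$ is good.

Either of (E1) and (E2) for this pair gives $\bar w(B+3)+\bar w(B+4)\ge p+w(G)$, contradicting (2.2). Inequality (E3) gives $p+2w(G)\le2\bar w(S)$, which is also false.

*Step 3: a test vector.* Since $(B,B')$ is not good, Lemma 2 applies to $w_{ij}=w(Z+i+j)$. Extend the resulting vector $a$ by zero on $Z$, and make it large outside $S$. Then
$$\sigma(B)=\sigma(B')=1,\qquad\sigma(Z+i+j)\le0\quad(i\in\{1,2\},\ j\in\{3,4\}).$$
If $\{1,2,3,4\}\subseteq C\subseteq S$, then Step 2 gives
$$\sigma(C)\le m(p+q-1)-\bigl(m(p+q)-2\bigr)<0.$$

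*Step 4: $\sigma\le1$ on $\mathcal B$.* Let $F$ maximize $\sigma$ among all $c$-subsets of $E$, and suppose $\sigma(F)\ge2$. By Step 3, $F$ lies in $S$ and contains exactly three of $1,2,3,4$. By symmetry, assume $F=B'-z+2$ with $z\in Z$. From
$$mw(F)-(mq-1)-a_2\ge2$$
we get $w(F)>q$. Thus $(B,F)$ is good, with $B\setminus F=\{1,z\}$ and $F\setminus B=\{3,4\}$. We rule out each inequality for this pair.

- (E1) would give $\sigma(B)+\sigma(F)\le\sigma(Z+2+j)+\sigma(B-z+j')$ with $\{j,j'\}=\{3,4\}$. The right side is at most $\sigma(F)$, while $\sigma(B)=1$.
- (E2) contradicts (2.2).
- Since $a_z=0$, every $c$-subset $C$ of $F+z$ has $a(C)\le a(F)$. Also $\sigma(C)\le\sigma(F)$, so $w(C)\le w(F)$. Thus $\bar w(F+z)=w(F)$. Now (E3) would give $\bar w(F+1)\ge p+w(F)$, contradicting Step 2.

*Step 5: an isolated member.* By Lemma 2 and symmetry, assume that $m$ divides neither $a_3$ nor $a_4$. For $z\in Z$ and $j\in\{3,4\}$,
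$$\sigma(B-z+j)\equiv1-a_j\not\equiv1\pmod m.$$
By Step 4, $\sigma(B-z+j)\le0$. The other sets in $S$ adjacent to $B$ were handled in Step 3. So $B$ has no neighbour in $\{C:\sigma(C)>0\}$, although this family contains both $B$ and $B'$. This contradicts $(*)$. ∎

## 3. From the inequalities to vertex decomposability

**Lemma 3.** *Suppose all members of $\mathcal B$ have the same size and all pairs at distance two are good. Then for $a\ge0$, any two members of $\mathcal B_a$ at distance at most two lie in the same component of $\mathcal B_a$.*

*Proof.* Take a counterexample $B,B'$ with maximal total weight. Their distance is two.

If (E1) holds, subtract $a(B)+a(B')$ from both sides. This shows that a common neighbour of $B$ and $B'$ lies in $\mathcal B_a$, a contradiction.

Otherwise, by symmetry, (E2) holds. Then
$$\sum_{j\in B'\setminus B}\bigl(\bar w(B+j)-w(B)-a_j\bigr)\ge w(B')-a(B')>0.$$
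So there are $j\in B'\setminus B$ and $C\subseteq B+j$ with $w(C)>w(B)+a_j>a(C)$. This $C$ lies in $\mathcal B_a$, is adjacent to $B$, and has distance at most two from $B'$. Hence $C,B'$ is a counterexample of greater total weight. ∎

**Proof of (5)⇒(6).** Increasing $a$ slightly does not change $\mathcal B_a$. So we may assume that $a$ is strictly positive and that the ratios $w(B)/a(B)$, for $B\in\mathcal B$, are distinct.

As $t$ increases from $0$ to $1$, the family $\mathcal B_{ta}$ starts as the connected family $\mathcal B$ and loses one member at a time. Any two neighbours of a removed member have distance at most two. By Lemma 3 they remain in the same component after the removal. Hence each removal preserves connectedness. ∎

**Proof of (6)⇒(7).** Since $\mathcal B_0=\mathcal B$ is connected, its members have a common size $c$. Suppose $g(a)>0$. Let $B,B'\in M_a$ be at distance $k$, and let $i\in B\setminus B'$. Define $h\in\mathbb N^E$ to be $k$ at $i$, zero on $B-i$, one on $B'\setminus B$, and $k+1$ elsewhere. Then $h(B)=h(B')=k$.

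For small $\varepsilon>0$, the vector
$$a'=a+\frac{g(a)-\varepsilon(k+\frac12)}{c}\,\mathbf 1_E+\varepsilon h$$
is nonnegative, and $\mathcal B_{a'}=\{C\in M_a:h(C)\le k\}$. This connected family contains $B$ and $B'$, so it contains a neighbour $C$ of $B$. The inequality $h(C)\le k$ forces $C=B-i+j$ with $j\in B'\setminus B$. This is the basis exchange axiom for $M_a$. ∎

The next lemma is a version of the gross substitutes property familiar from valuated matroids.

**Lemma 4.** *Let $w$ be matroidal. Suppose $0\le a\le a'$, $a_i=a_i'$ and $g(a')>0$. If $i$ lies in a member of $M_a$, then it lies in a member of $M_{a'}$.*

*Proof.* Since $g$ is nonincreasing, we can raise one coordinate at a time. So assume $a'=a+s\mathbf 1_{\{l\}}$ with $l\ne i$.

Let $i\in B\in M_a$ and $B'\in M_{a'}$. We may assume $B\notin M_{a'}$. Then $l\in B$ and $l\notin B'$. At every point $y$ of the segment from $a$ to $a'$, the set $B$ maximizes $w(C)-y(C)$ among members containing $l$, and $B'$ maximizes it among members omitting $l$.

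At some such $y$ the two values agree, so $B,B'\in M_y$. Basis exchange gives a set $B-l+j\in M_y$. It contains $i$, omits $l$, and has the same value as $B'$. So it belongs to $M_{a'}$. ∎

We recall the complex $\Gamma(w)$ of the polarization of $I_w$; compare [Fa, LM]. Its ground set is $E\times\{0,\dots,D-1\}$, where $D\ge\max w$. The polarization of $x^b$ has support $\{(j,t):t<b_j\}$.

For a subset $T$ of the ground set, let $a_j$ be the least $t$ with $(j,t)\in T$, or $D$ if there is none. The complement of $T$ is a face exactly when $x^a\notin I_w$. Hence the complements of the facets, which we call *cofacets*, are the sets
$$T(B,a)=\{(j,a_j):j\in B\},\qquad B\in\mathcal B,\quad a\in\mathbb N^B,\quad a(B)<w(B).$$

A complex is *vertex decomposable* if it is a simplex, or if it has a vertex whose link and deletion are vertex decomposable and for which every facet of the deletion is a facet of the complex. Adding or removing cone points does not affect this property.

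**Proof of (7)⇒(2).** Multiples of a matroidal weight are matroidal, so it suffices to treat $\Gamma(w)$. This complex is pure. We induct on $|E|+\sum_Bw(B)$, allowing as a base case the support $\{\emptyset\}$, for which $\Gamma(w)$ is a simplex.

Choose $i$ in a member of $M_0$. Define
$$w'(B)=\max\{0,\,w(B)-|B\cap\{i\}|\},\qquad w''(C)=w(C+i)\quad(C\subseteq E-i).$$

Both are matroidal, unless $w'=0$. Indeed, when the maximum for $w'$ at $a$ is positive, its maximizers form $M_{a+\mathbf 1_{\{i\}}}$. When the maximum for $w''$ at $a$ is positive, extend $a$ by $a_i=0$. Then $g(a)>0$, and Lemma 4 shows that $i$ is not a loop of $M_a$. So the maximizers for $w''$ are the bases of $M_a/i$.

Let $u=(i,0)$. The cofacets containing $u$ are obtained by adding $u$ to the cofacets of $\Gamma(w'')$. The cofacets omitting $u$ become those of $\Gamma(w')$ after renaming $(i,t)$ as $(i,t-1)$.

If $w'=0$, then $\Gamma(w)$ equals $\Gamma(w'')$ up to cone points, and we are done. Otherwise $u$ is a vertex, and its link is $\Gamma(w')$ up to cone points. It remains to prove the following claim: for every cofacet $T=T(B,a)$ omitting $u$, some element of $T$ can be replaced by $u$ to give another cofacet. The claim implies that the facets of the deletion are exactly the facets of $\Gamma(w)$ omitting $u$. The deletion is then $\Gamma(w'')$ up to cone points, and induction applies.

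If $i\in B$, replace $(i,a_i)$ by $u$. If $i\notin B$, apply Lemma 4 from the zero vector to the vector that is zero on $B+i$ and equal to $\max w$ elsewhere. This gives $j\in B$ with $w(B-j+i)\ge w(B)$. Replace $(j,a_j)$ by $u$. ∎

**Proof of (2)⇒(1).** Pure vertex decomposable complexes are shellable, hence Cohen–Macaulay. A monomial ideal is Cohen–Macaulay if and only if its polarization is. ∎

**Condition (8).** Let $\mathfrak m=\mathfrak p_E$. Quasi-Buchsbaum means that $\mathfrak m$ kills $H^i_{\mathfrak m}(R/I^{(m)})$ for all $i<\dim R/I$. Clearly (1) implies (8).

Assume (8) and $\dim R/I\ge3$. These local cohomology modules have finite length. So all members of $\mathcal B$ have the same size $c$, and $R/I^{(m)}$ is Cohen–Macaulay at every $\mathfrak p_S\ne\mathfrak m$ in its support. Apply (3)⇒(5) over the field $K(x_j:j\notin S)$. It shows that every nonzero restriction of $w$ to the subsets of a proper subset $S\subset E$ satisfies (5). Since $c+2<|E|$, all pairs at distance two are good.

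Suppose $\mathcal B$ has a separation $\mathcal A_1,\mathcal A_2$. By the previous paragraph, $B_1\cup B_2=E$ whenever $B_t\in\mathcal A_t$. Put $L_t=\bigcap_{B\in\mathcal A_t}\mathfrak p_B^{mw(B)}$. Then $L_1+L_2$ is $\mathfrak m$-primary. The sequence
$$0\to R/I^{(m)}\to R/L_1\oplus R/L_2\to R/(L_1+L_2)\to0$$
embeds $R/(L_1+L_2)$ in $H^1_{\mathfrak m}(R/I^{(m)})$. Since $L_1+L_2\subseteq\mathfrak m^3$, this module is not killed by $\mathfrak m$, a contradiction. So (5) holds, and Theorem A is proved. ∎

## 4. Valuated matroids and trees

Let $\mathcal V$ be a nonempty family of sets of equal size. A function $v:\mathcal V\to\mathbb Z$ is a *valuated matroid* [DW] if for all $B,B'\in\mathcal V$ and $i\in B\setminus B'$ there is $j\in B'\setminus B$ such that $B-i+j$ and $B'-j+i$ lie in $\mathcal V$ and
$$v(B)+v(B')\le v(B-i+j)+v(B'-j+i).$$
We use the local exchange theorem [Mu, Theorem 6.4]: if $\mathcal V$ is the set of bases of a matroid, it suffices to check this condition for pairs at distance two.

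**Corollary 5.**

(a) *For every integer valuated matroid $v$, the ideal $\bigcap_{B\in\mathcal V}\mathfrak p_B^{\max\{v(B),0\}}$, if proper, satisfies all the conditions of Theorem A.*

(b) *Suppose $2\max_{\mathcal B}w<3\min_{\mathcal B}w$. Then the conditions of Theorem A hold if and only if $w|_{\mathcal B}$ is a valuated matroid.*

*Proof.* (a) The exchange inequality is unchanged when $v(C)$ is replaced by $v(C)-a(C)$. If $B$ and $B'$ maximize this function, the inequality forces both exchanged sets to maximize it. So $\max\{v,0\}$ is matroidal.

(b) One direction is (a). For the other, assume (5). The hypothesis rules out (E2) and (E3). So (E1) holds for every pair at distance two. Both sets in the larger sum on its right side lie in $\mathcal B$, because $\max_{\mathcal B}w<2\min_{\mathcal B}w$.

Consequently the indicator function of $\mathcal B$ also satisfies (5). Condition (7) for this function at $a=0$ shows that $\mathcal B$ is the set of bases of a matroid. The local exchange theorem now applies. ∎

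The Cohen–Macaulay theorem of [MN1] is the case $v(B)=m-|B\cap U|$ of (a). The corollary also characterizes valuated matroids algebraically: $v$ is one if and only if $R/\bigcap_B\mathfrak p_B^{3(v(B)+t)}$ is $(S_2)$ for all large integers $t$.

**Example 6.** The ideal
$$(x_1,x_2)^2\cap(x_3,x_4)^2\cap(x_1,x_3)^3\cap(x_2,x_3)^3$$
has connected support. Its only pair at distance two is $\{1,2\},\{3,4\}$, which satisfies (E3). So all its symbolic powers are Cohen–Macaulay, although its support is not a matroid. Thus the ratio $3/2$ in Corollary 5(b) is sharp.

Hirai [Hi] characterized the nonnegative symmetric arrays $(w_{ij})$ with zero diagonal that arise as distances between subtrees $T_i$ of a metric tree. His condition is that, for any four distinct indices labelled $1,2,3,4$, the sum $w_{12}+w_{34}$ is at most the maximum of
$$w_{12},\qquad w_{34},\qquad w_{13}+w_{24},\qquad w_{14}+w_{23},$$
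and the four half-perimeters $\frac12(w_{ij}+w_{jk}+w_{ik})$ on these indices.

**Corollary 7.** *A proper ideal $\bigcap_{i<j}(x_i,x_j)^{w_{ij}}$, with $w_{ij}\ge0$, satisfies the conditions of Theorem A if and only if $w_{ij}=\operatorname{dist}(T_i,T_j)$ for some subtrees $T_i$ of a metric tree.*

*Proof.* Here all distances between members of $\mathcal B$ are at most two. By Lemma 3, condition (5) reduces to goodness of pairs.

Hirai's inequality is automatic unless $w_{12},w_{34}>0$. In that case (E2) reads
$$2w_{12}+w_{34}\le\max\{w_{12},w_{13},w_{23}\}+\max\{w_{12},w_{14},w_{24}\}.$$
If (E1) fails, this holds exactly when $2w_{12}+w_{34}\le w_{i3}+w_{i4}$ for some $i\in\{1,2\}$. This is Hirai's inequality for the half-perimeter on $\{i,3,4\}$. Likewise, (E3) corresponds to the other two half-perimeters. ∎

## 5. Betti numbers

**Proof of Theorem B.** By [MS, Theorem 1.34],
$$\beta_{i,b}(I_w)=\dim_K\widetilde H_{i-1}(\Sigma;K),\qquad\Sigma=\{T\subseteq S:x^{b-\mathbf 1_T}\in I_w\}.$$
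If $g(a)\le0$, then $\Sigma$ is the full simplex on $S$, which is acyclic. So assume $g(a)>0$.

For $U\subseteq E$ put $\rho=\min_{B\in M_a}|B\cap U|$. We claim that
$$g(a+\mathbf 1_U)\le0\iff\rho\ge g(a).\tag{5.1}$$
The function $f(t)=g(a+t\mathbf 1_U)$ is continuous, piecewise linear and nonincreasing. It satisfies $f(t)\ge g(a)-\rho t$, with equality for small $t\ge0$. This proves the forward implication.

For the converse, suppose $f(1)>0$. For $0<t<1$, the family $M_{a+t\mathbf 1_U}$ is then a matroid. If $B,B'$ are adjacent bases of it, the number $t(|B\cap U|-|B'\cap U|)$ is an integer of absolute value less than one, so it is zero. The bases of a matroid form a connected family, so they all meet $U$ in the same number of elements. Hence $f$ has no corner in $(0,1)$. Therefore $g(a)-\rho=f(1)>0$, which proves (5.1).

Take $U=S\setminus T$. Then
$$\rho=\operatorname{rk}M_a-\operatorname{rk}_{M_a}\bigl(T\cup(E\setminus S)\bigr)=\operatorname{rk}N-\operatorname{rk}_NT.$$
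So (5.1) gives
$$\Sigma=\{T\subseteq S:\operatorname{rk}_NT\le s\},\qquad s<\operatorname{rk}N.$$
If $s<0$, this complex is void. If $s\ge0$ and $N$ has a loop, it is a cone. In both cases its homology vanishes.

Otherwise, the closure map is a homotopy equivalence from the poset of nonempty faces of $\Sigma$ to the poset of flats of ranks $1,\dots,s$. The latter is the proper part of a geometric lattice of rank $s+1$, namely the lattice of a truncation of $N$. By the theorems of Folkman and Rota (see [Bj]), its reduced homology is concentrated in degree $s-1$ and has dimension $|\mu(\hat0,\hat1)|>0$. The defining recursion for $\mu$ gives the stated formula. ∎

**Corollary 8.** *Let $I\ne0$ be the Stanley–Reisner ideal of a matroid $\Delta$, and let $m\ge1$. Then $R/I^{(m)}$ is level if and only if $I^{(m-1)}$ is generated in one degree. In particular, $R/I^{(2)}$ is level if and only if all circuits of $\Delta$ have the same size, as conjectured in [LM, Conjecture 6.2].*

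*Proof.* Discard the variables not occurring in the generators of $I$. Then $\mathcal B$, the set of bases of $\Delta^*$, is a loopless matroid of some rank $c$. Take $w=m$ on $\mathcal B$. The ring $R/I^{(m)}$ is Cohen–Macaulay, so it is level exactly when all $b$ with $\beta_{c-1,b}(I^{(m)})\ne0$ have the same total degree.

In Theorem B, we have $s=c-1$ exactly when $g(a)=1$ and every element of $E\setminus S$ is a loop of $M_a$. By Lemma 4, no element $j$ with $a_j=0$ is a loop of $M_a$. This forces $S=E$ and $N=M_a$.

Thus $\beta_{c-1,b}\ne0$ exactly when $b=a+\mathbf 1_E$, where $\min_{B\in\mathcal B}a(B)=m-1$ and every $j$ with $a_j>0$ lies in some $B\in\mathcal B$ with $a(B)=m-1$. These conditions say that $x^a$ is a minimal generator of $I^{(m-1)}$. ∎

## 6. Arbitrary monomial ideals

We use the following criterion [Ho, MT2]: an unmixed monomial ideal $J$ is Cohen–Macaulay if and only if $\sqrt{J:u}$ is Cohen–Macaulay for every monomial $u\notin J$.

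**Example 9.** Let $p\ge1$ and $I=(x_1,x_2)\cap(x_2^p,x_3)\cap(x_3,x_4)$. Among intersections of its associated primes, only $(x_1,x_2)\cap(x_3,x_4)$ fails to be Cohen–Macaulay. It occurs as $\sqrt{I^{(m)}:u}$ exactly when $(x_2x_3)^{m-1}\in(x_2^p,x_3)^m$, that is, when $m>p$. So $I^{(m)}$ is Cohen–Macaulay if and only if $m\le p$. No fixed power can therefore serve as a test for all monomial ideals.

**Proof of Theorem C.** The ideal $Q_B$ contains a power of each $x_i$ with $i\in B$. So its Newton polyhedron is $\{a\ge0:\nu_B(a)\ge1\}$, where $\nu_B$ is a minimum of finitely many linear forms with positive coefficients on $B$ and zero coefficients elsewhere. We have $x^a\in\overline{Q_B^m}$ if and only if $\nu_B(a)\ge m$.

For real $a\ge0$ put $\mathcal A_a=\{B:\nu_B(a)<1\}$. For all large $m$, this family equals $\mathcal A_{\lceil ma\rceil/m}$. By the hypothesis and Lemma 1, every $\mathcal A_a$ is connected. Taking $a=0$ shows that each $J_m$ is unmixed.

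We show that whenever $\mathcal A_a\ne\emptyset$, the complex with facets $E\setminus B$, for $B\in\mathcal A_a$, is shellable. The order is modelled on the line shellings of Bruggesser and Mani. Increase $a$ slightly so that the numbers $\nu_B(a)$ are positive and distinct, and order $\mathcal A_a$ by increasing $\nu_B(a)$.

Let $B'$ precede $B$. Scale $a$ so that $\nu_B(a)$ is just below $1$, and then make its coordinates outside $B\cup B'$ large. The resulting family consists of $B$ and those predecessors of $B$ that lie in $B\cup B'$. It is connected and contains $B'$. Hence some predecessor of $B$ is adjacent to $B$ and lies in $B\cup B'$. On taking complements, this is the shelling condition.

For every monomial $x^a\notin J_m$, the ideal
$$\sqrt{J_m:x^a}=\bigcap_{B\in\mathcal A_{a/m}}\mathfrak p_B$$
is therefore Cohen–Macaulay. By the criterion above, so is $J_m$. ∎

## References

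[Bj] A. Björner, *The homology and shellability of matroids and geometric lattices*, in Matroid Applications, Cambridge Univ. Press, 1992, 226–283.

[DW] A. Dress and W. Wenzel, *Valuated matroids*, Adv. Math. 93 (1992), 214–250.

[Fa] S. Faridi, *Monomial ideals via square-free monomial ideals*, Lect. Notes Pure Appl. Math. 244 (2006), 85–114.

[Fr] C. Francisco, *Tetrahedral curves via graphs and Alexander duality*, J. Pure Appl. Algebra 212 (2008), 364–375.

[GH] D. H. Giang and L. T. Hoa, *On local cohomology of a tetrahedral curve*, arXiv:0910.0919.

[Hi] H. Hirai, *Characterization of the distance between subtrees of a tree by the associated tight span*, Ann. Comb. 10 (2006), 111–128.

[HM1] T. H. Hà and N. C. Minh, *Relative Hochster–Takayama formula and Cohen–Macaulay monomial ideal quotients*, arXiv:2601.20233.

[HM2] T. H. Hà and N. C. Minh, *Cohen–Macaulay higher conormal and Kähler differential modules of squarefree monomial ideals*, arXiv:2609.18071.

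[Ho] M. Hochster, *Cohen–Macaulay rings, combinatorics, and simplicial complexes*, in Ring Theory II, Dekker, 1977, 171–223.

[LM] J. Lyle and P. Mantero, *Ordinary and symbolic powers of matroids via polarization*, arXiv:2505.17398.

[MN1] P. Mantero and V. Nguyen, *Slightly mixed symbolic powers of matroids are locally glicci*, arXiv:2510.19018.

[MN2] P. Mantero and V. Nguyen, *Focal matroids of covers and homological properties of matroids*, arXiv:2603.19419.

[MS] E. Miller and B. Sturmfels, *Combinatorial Commutative Algebra*, Springer, 2005.

[MT1] N. C. Minh and N. V. Trung, *Cohen–Macaulayness of powers of two-dimensional squarefree monomial ideals*, J. Algebra 322 (2009), 4219–4227.

[MT2] N. C. Minh and N. V. Trung, *Cohen–Macaulayness of monomial ideals and symbolic powers of Stanley–Reisner ideals*, Adv. Math. 226 (2011), 1285–1306.

[Mu] K. Murota, *Discrete Convex Analysis*, SIAM, 2003.

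[Ta] Y. Takayama, *Combinatorial characterizations of generalized Cohen–Macaulay monomial ideals*, Bull. Math. Soc. Sci. Math. Roumanie 48 (2005), 327–344.

[TT] N. Terai and N. V. Trung, *Cohen–Macaulayness of large powers of Stanley–Reisner ideals*, Adv. Math. 229 (2012), 711–730.

[Va] M. Varbaro, *Symbolic powers and matroids*, Proc. Amer. Math. Soc. 139 (2011), 2357–2366.
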